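\documentclass[a4paper,10pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsthm,amsmath}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\inte}{int}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\renewcommand{\epsilon}{\varepsilon}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{coro}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{ejp}[thm]{Example}

\title{Catenary metrics for isolated sets and expansive systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that an isolated set of a homeomorphism admits a catenary metric, with some factor $\lambda>1$, if and only if the dynamics on the set is expansive. The possible factors form an interval whose endpoint we determine. This answers a question of Artigue: every expansive homeomorphism of a compact metric space has a catenary metric, but the factor cannot be prescribed. We also prove that every expansive flow has a time change with an invariant, symmetric field of cross sections and a single metric that is catenary on all of them.
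\end{abstract}
\maketitle

\section{Introduction}

A chain thrown over some obstacles touches them at a few places and hangs as a catenary in between. In this paper the obstacle is the graph of the distance between two orbits, and the height of the chain is a new distance.

Catenary functions were introduced in dynamics by Artigue \cite{Ar15}. They solve $\ddot{\mathcal L}=\mathcal L$, where the dots are derivatives along a flow or differences along the orbits of a homeomorphism $f$. For a distance $\rho$ and discrete time the equation is the case $\lambda=\lambda_0:=(3+\sqrt5)/2$ of
\begin{equation}\label{ecuCat}
\rho(f(x),f(y))+\rho(f^{-1}(x),f^{-1}(y))=(\lambda+\lambda^{-1})\rho(x,y).
\end{equation}
We call $\lambda>1$ the \emph{factor}. By \cite[Theorems 4.2 and 6.5]{Ar15}, every isolated set $\Lambda$ has a catenary pseudo-metric. It collapses $\Lambda$, so it is a metric only when $\Lambda$ is a point. For expansive homeomorphisms and flows, \cite[Theorems 6.10 and 5.7]{Ar15} give families of metrics $D_x$, defined on a neighborhood of $x$ or on a cross section through $x$, that depend on the base point. In \cite[Section 6.5.3]{Ar15} it is asked whether every expansive homeomorphism of a compact metric space admits one compatible metric that is catenary on close pairs. Such metrics are given there for shifts and for pseudo-Anosov maps, in the second case with the dilatation as factor.

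Our purpose is to remove both the collapse and the base point. In Theorem \ref{teoIso} we show that an isolated set $\Lambda$ of a homeomorphism admits a catenary metric exactly when $f|\Lambda$ is expansive. In that case every factor below a number $\lambda_*\in(1,\infty]$, defined by counting chains in $\Lambda$, is possible, and no factor above $\lambda_*$ is. Taking $\Lambda$ to be the whole space we answer the question. The answer is positive if the factor is free. It is negative for the factor $\lambda_0$, already for an automorphism of the two-dimensional torus. The factor $\lambda_*$ itself is attained for some systems and not for others. We decide this for toral automorphisms, but we have no general criterion.

For a flow, two close points of one orbit stay close forever, so one has to work on cross sections. In Theorem \ref{teoFlow} we prove that after a time change every expansive flow has a field of cross sections $H(x)$ and a single compatible metric whose restrictions to the sections are catenary. The field is symmetric and invariant under the flow, so that the orbits are compared at equal times. Example \ref{ejTime} shows that the time change cannot be omitted.

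The simplest case of the construction is the saddle $\dot x=x$, $\dot y=-y$. Along an orbit the maximum norm takes the values $\max\{|x|e^t,|y|e^{-t}\}$. The lowest curve $Ae^t+Be^{-t}$ above this graph has $A=|x|$ and $B=|y|$, and we obtain the catenary norm $|x|+|y|$. In general the triangle inequality survives this operation because a sum of catenaries is a catenary.

Let us place these results among earlier ones. Fried \cite{Fr} and Fathi \cite{Fa} used Frink's lemma \cite{Frink} to construct hyperbolic metrics for expansive homeomorphisms. Fathi's metric is \emph{adapted}, that is,
\begin{equation}\label{ecuAd}
\max\{d(f(x),f(y)),d(f^{-1}(x),f^{-1}(y))\}\geq\lambda d(x,y)
\end{equation}
for close points. Artigue \cite{Ar18} obtained equality in \eqref{ecuAd}. Neither condition gives the linear equation \eqref{ecuCat}. The number $\log\lambda_*$ is a version of Nekrashevych's lower critical exponent, and the idea that the growth of chains governs the possible exponents of a metric is taken from \cite[Theorem 3.3]{Ne}. The envelope that we use is a least concave majorant in suitable coordinates, as in the theory of optimal stopping \cite{DK}. For flows, symmetric fields of cross sections, not required to be invariant, appear in \cite{Ar16,ACT}, and the sectional metrics of \cite{Ar15} are applied in \cite{AR}.

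Section \ref{secEnv} contains the two tools used throughout. Homeomorphisms are studied in Section \ref{secHomeo}. In Section \ref{secTime} we construct the time change, and in Section \ref{secFlow} the cross sections and the metric for flows. A metric is \emph{compatible} if it defines the given topology. The letter $C$ denotes positive constants that may change from line to line.

\section{Envelopes and chains}\label{secEnv}

\subsection{The catenary envelope}
Let $\T$ be $\Z$ or $\R$ and let $(f^t)_{t\in\T}$ be a continuous action on a metric space $X$. Fix $\lambda>1$. By a \emph{catenary} we mean a function $c(t)=A\lambda^t+B\lambda^{-t}$ with $A,B\geq0$.

\begin{df}
The \emph{envelope} of a bounded compatible metric $d$ is
\[
\rho(x,y)=\inf\{c(0): c\text{ is a catenary and } c(t)\geq d(f^t(x),f^t(y))\text{ for all }t\in\T\}.
\]
\end{df}

\begin{prop}\label{propEnv}
The envelope is a compatible metric, and for $x,y\in X$:
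\begin{enumerate}
\item if $\T=\Z$ and $d(f^n(x),f^n(y))\geq\lambda^{|n|}d(x,y)$ for some $n\neq0$, then \eqref{ecuCat} holds;
\item if $\T=\R$ and $d(f^t(x),f^t(y))>\lambda^{|t|}d(x,y)$ for some $t$, then $\ddot\rho(x,y)=(\log\lambda)^2\rho(x,y)$.
\end{enumerate}
\end{prop}

\begin{proof}
The function $\rho$ is symmetric, and adding catenaries gives the triangle inequality. Put $v(t)=d(f^t(x),f^t(y))$. Taking $A=B$ we get
\[
d(x,y)\leq\rho(x,y)\leq 2\sup_{t\in\T}\lambda^{-|t|}v(t).
\]
The right side tends to $0$ as $y\to x$, so $\rho$ is a compatible metric.

For real $t$ let $\hat v(t)$ be the infimum of $c(t)$ over the catenaries $c\geq v$. Translates of catenaries are catenaries, so $\hat v(t)=\rho(f^t(x),f^t(y))$ for $t\in\T$. In both cases there are $r>0$ and $t_0\in\T$, with $|t_0|\geq r$, such that
\[
v(t)\leq\lambda^{-|t-t_0|}v(t_0)\quad\text{for }t\in\T,\ |t|<r.
\]
In case (1) take $r=1$, and in case (2) use the continuity of $v$. Every catenary satisfies $c(t)\geq\lambda^{-|t-t_0|}c(t_0)$. Hence a catenary that dominates $v$ for $|t|\geq r$ dominates $v$ everywhere.

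With $u=\lambda^{2t}$ we have $\lambda^tc(t)=Au+B$. Thus $V(u)=\lambda^t\hat v(t)$ is concave and non-negative on $(0,\infty)$. Let $Au+B$ be the line that agrees with $V$ at $u=\lambda^{\pm2r}$. It lies below $V$ between these points and above $V$ elsewhere. In particular $A,B\geq0$. The corresponding catenary dominates $v$ for $|t|\geq r$, hence everywhere, and so it dominates $\hat v$. Therefore $\hat v$ equals this catenary on $[-r,r]$, which gives (1) and (2).
\end{proof}

\begin{coro}\label{coroAd}
If a homeomorphism of a compact metric space has a compatible metric satisfying \eqref{ecuAd} on close pairs, then it has one satisfying \eqref{ecuCat} on close pairs, with the same factor.
\end{coro}

\begin{proof}
Apply Proposition \ref{propEnv} with $n=\pm1$.
\end{proof}

\subsection{Metrics from chains}
Let $W\subset Y\times Y$. A \emph{$W$-chain with $\ell$ links} is a sequence $x_0,\dots,x_\ell$ with $(x_i,x_{i+1})\in W$. The set of its possible ends $(x_0,x_\ell)$ is denoted by $W^\ell$. For $b=2$ the next result is Frink's lemma.

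\begin{lem}\label{lemFrink}
Let $b\geq2$ be an integer and let $W_0\supset W_1\supset\cdots$ be symmetric subsets of $Y\times Y$ containing the diagonal, with $W_{k+1}^{2b-1}\subset W_k$. Then there is a pseudo-metric $d\leq1$ on $Y$ such that
\[
\{d<b^{-k}\}\subset W_k\subset\{d\leq b^{-k}\}\quad\text{for all }k\geq0.
\]
\end{lem}

\begin{proof}
Give the link $(x,y)$ the cost $\inf(\{1\}\cup\{b^{-k}:(x,y)\in W_k\})$, and let $d(x,y)$ be the infimum of the total costs of the finite sequences from $x$ to $y$. The second inclusion is clear. We prove, by induction on the number of links and for all $k$ at once, that a sequence of cost less than $b^{-k}$ has its ends in $W_k$.

Each link of such a sequence is in $W_{k+1}$, which settles the case of one link. If the cost is less than $b^{-k-1}$, cut the sequence into two shorter ones; their ends are in $W_{k+1}$. Otherwise, group the links from left to right, closing a block as soon as its cost reaches $b^{-k-1}$. Between $1$ and $b-1$ blocks are closed. Removing the last link of each one leaves at most $b$ shorter sequences of cost less than $b^{-k-1}$. So the ends are in $W_{k+1}^{2b-1}\subset W_k$.
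\end{proof}

\section{Isolated sets of homeomorphisms}\label{secHomeo}

Let $f$ be a homeomorphism of a metric space $(X,\dist)$. A non-empty compact invariant set $\Lambda$ is \emph{isolated} if it has a compact neighborhood $N$ such that every full orbit contained in $N$ lies in $\Lambda$. The restriction $f|\Lambda$ is \emph{expansive}, with constant $\epsilon>0$, if for all distinct $x,y\in\Lambda$ there is $j\in\Z$ with $\dist(f^j(x),f^j(y))>\epsilon$.

\begin{df}
A compatible metric $\rho$ on $X$ is \emph{$\lambda$-catenary at $\Lambda$} if \eqref{ecuCat} holds on a neighborhood of $\{(p,p):p\in\Lambda\}$ in $X\times X$. If $\Lambda=X$ we just say that $\rho$ is \emph{$\lambda$-catenary}.
\end{df}

\subsection{The critical factor}
Suppose that $f|\Lambda$ is expansive with constant $\epsilon$ and define
\[
E_n=\{(x,y)\in X\times X:\dist(f^j(x),f^j(y))\leq\epsilon\text{ for }|j|\leq n\}.
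\]
By compactness, the sets $E_n\cap\Lambda^2$ shrink uniformly to the diagonal. Let $\ell_n\leq\infty$ be the supremum of the integers $\ell\geq0$ such that every $E_n$-chain in $\Lambda$ with $\ell$ links has its ends at distance less than $\epsilon$.

\begin{prop}\label{propCrit}
The limit $\lambda_*=\lim\ell_n^{1/n}$ exists in $(1,\infty]$. It is infinite if and only if $\Lambda$ is totally disconnected.
\end{prop}

\begin{proof}
The sequence $\ell_n$ is non-decreasing and tends to infinity. An $E_{n+m}$-chain in $\Lambda$ with at most $\ell_n$ links has its ends in $E_m$, as is seen by applying $f^j$ for $|j|\leq m$. So $\ell_{n+m}\geq\ell_n\ell_m$, and the limit exists and equals $\sup\ell_n^{1/n}>1$.

If $\Lambda$ is totally disconnected, divide it into finitely many closed and open sets of diameter less than $\epsilon$. For $n$ large no $E_n$-chain in $\Lambda$ meets two of them, and $\ell_n=\infty$.

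Otherwise, by expansivity, $\Lambda$ contains a continuum of diameter greater than $\epsilon$, and every $\ell_n$ is finite. Cover $\Lambda$ by $M$ sets of diameter at most $\epsilon$. Take a shortest $E_n$-chain with ends at distance at least $\epsilon$. Two of its points with the same itinerary for $|j|\leq n$ must be consecutive. Thus $\ell_n\leq2M^{2n+1}$ and $\lambda_*\leq M^2$.
\end{proof}

\subsection{Catenary metrics}

\begin{thm}\label{teoIso}
Let $\Lambda$ be an isolated set of $f$. If there is a $\lambda$-catenary metric at $\Lambda$, then $f|\Lambda$ is expansive and $\lambda\leq\lambda_*$. Conversely, if $f|\Lambda$ is expansive, then there is a $\lambda$-catenary metric at $\Lambda$ for every $\lambda\in(1,\lambda_*)$.
\end{thm}

In particular $\lambda_*$ depends only on the conjugacy class of $f|\Lambda$.

\begin{proof}
Let $\rho$ be $\lambda$-catenary at $\Lambda$, and take $\delta>0$ such that \eqref{ecuCat} holds for $x,y\in\Lambda$ with $\dist(x,y)\leq\delta$. If such a pair stays $\delta$-close for $|j|\leq n$, solving the recurrence gives
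\[
(\lambda^n+\lambda^{-n})\rho(x,y)=\rho(f^n(x),f^n(y))+\rho(f^{-n}(x),f^{-n}(y))\leq2\diam_\rho\Lambda.
\]
So $f|\Lambda$ is expansive. For any expansivity constant $\epsilon$, the pairs of $E_{n_0}\cap\Lambda^2$ are $\delta$-close for some $n_0$. Therefore
\begin{equation}\label{ecuVis}
\rho\leq C\lambda^{-n}\quad\text{on }E_n\cap\Lambda^2.
\end{equation}
Since $\rho$ is bounded away from $0$ on the pairs of $\Lambda$ at distance at least $\epsilon$, the triangle inequality gives $\ell_n+1\geq\lambda^n/C$. Thus $\lambda\leq\lambda_*$.

For the converse fix $\lambda\in(1,\lambda_*)$. Choose $m\geq 1$ and an integer $b>\lambda^m$ such that $\ell:=2b-1\leq\ell_m$. By compactness there is $\eta\in(0,\epsilon)$ such that the closed $3\eta$-neighborhood of $\Lambda$ lies in $N$, and every $E_m$-chain in it with $\ell$ links has its ends at distance less than $\epsilon$. Let $U$ be the closed $\eta$-neighborhood of $\Lambda$. Collapsing $U$ gives the pseudo-metric
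\[
q(x,y)=\min\{\dist(x,y),\dist(x,U)+\dist(y,U)\},
\]
which satisfies $|\dist(x,U)-\dist(y,U)|\leq q(x,y)$. For $k\geq0$ put
\[
W_k=\{(x,y)\in E_{mk}:q(f^j(x),f^j(y))\leq\eta\,\ell^{|j|/m-k}\text{ for }|j|\leq mk\}.
\]
These are closed, symmetric, decreasing neighborhoods of the diagonal.

Let us show that $W_{k+1}^\ell\subset W_k$. Take a $W_{k+1}$-chain $x_0,\dots,x_\ell$, fix $|j|\leq mk$ and put $y_i=f^j(x_i)$. For all $i$ we have $q(y_0,y_i)\leq\eta\,\ell^{|j|/m-k}\leq\eta$. It remains to see that $\dist(y_0,y_\ell)\leq\epsilon$. This is clear if $q(y_0,y_\ell)=\dist(y_0,y_\ell)$. If not, $\dist(y_0,U)\leq\eta$. Then all the $y_i$ are within $3\eta$ of $\Lambda$, and they form an $E_m$-chain, so the choice of $\eta$ applies.

Let $d$ be given by Lemma \ref{lemFrink}. It is continuous. If $x\neq y$ and $(x,y)$ is in every $W_k$, then $q$ vanishes along the orbit of the pair. Both orbits then lie in $U$, hence in $\Lambda$, contradicting expansivity. So $d$ is a metric. Suppose that $d(x,x_n)\to0$, which implies $q(x,x_n)\to0$. If $x\notin U$ this gives $x_n\to x$. If $x\in U$, the sequence approaches the compact set $U$, and $x$ is its only possible limit point because $d$ is a continuous metric. Thus $d$ is compatible.

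Choose $i\geq1$ with $b^{i-1}\geq\lambda^{mi}$. The pairs in $E_{mi}$ whose iterates lie in $U\times U$ for $|j|\leq mi$ form a neighborhood of $\{(p,p):p\in\Lambda\}$. Take such a pair with $x\neq y$, and let $k$ be the first index with $(x,y)\notin W_k$. One of the inequalities defining $W_k$ fails at a time $j$, and necessarily $mi<|j|\leq mk$. Let $n=\pm mi$ have the sign of $j$. The same inequality, read at time $j-n$, shows that $(f^n(x),f^n(y))\notin W_{k-i}$. Since $d(x,y)\leq b^{1-k}$,
\[
d(f^n(x),f^n(y))\geq b^{i-k}\geq b^{i-1}d(x,y)\geq\lambda^{|n|}d(x,y).
\]
By Proposition \ref{propEnv} the envelope of $d$ is $\lambda$-catenary at $\Lambda$.
\end{proof}

\subsection{Expansive homeomorphisms}

\begin{coro}
A homeomorphism $f$ of a compact metric space is expansive if and only if it has a $\lambda$-catenary metric for some $\lambda>1$. In that case every sufficiently high power of $f$ has a $\lambda_0$-catenary metric. Every factor is possible for $f$ if and only if the space is totally disconnected.
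\end{coro}

\begin{proof}
Apply Theorem \ref{teoIso} and Proposition \ref{propCrit} with $\Lambda=X$. For the powers, note that a $\lambda$-catenary metric for $f$ is $\lambda^k$-catenary for $f^k$.
\end{proof}

\begin{prop}
Let $A$ be a hyperbolic automorphism of a torus, with stable and unstable spaces $E^s$ and $E^u$. Then $A$ has a $\lambda$-catenary metric if and only if $\lambda^n\|A^n|E^s\|$ and $\lambda^n\|A^{-n}|E^u\|$ are bounded for $n\geq0$.
\end{prop}

\begin{proof}
If they are bounded, consider the norms $\sup_{n\geq0}\lambda^n\|A^nv\|$ on $E^s$ and $\sup_{n\geq0}\lambda^n\|A^{-n}v\|$ on $E^u$. Their maximum induces a metric on the torus satisfying \eqref{ecuAd} on close pairs, and Corollary \ref{coroAd} applies.

Conversely, let $\rho$ be $\lambda$-catenary. Given $n$, take a Euclidean unit vector $v\in E^u$ with $\|A^nv\|=\|A^{-n}|E^u\|^{-1}$. The negative powers of $A$ are bounded on $E^u$, so $\|A^jv\|\leq C\|A^nv\|$ for $|j|\leq n$. Dividing the segment from $0$ to $v/10$ into equal parts we obtain an $E_n$-chain with at most $C\|A^nv\|$ links. By \eqref{ecuVis}, $\rho(0,v/10)\leq C\lambda^{-n}\|A^nv\|$, and the left side is bounded away from $0$. This bounds $\lambda^n\|A^{-n}|E^u\|$. For $E^s$ use $A^{-1}$.
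\end{proof}

\begin{ejp}
For a toral automorphism, then, $\lambda_*$ is the least value of $\max\{|z|,|z|^{-1}\}$ over the eigenvalues $z$. It is attained if and only if the eigenvalues giving this value have only trivial Jordan blocks. For
$A=\left(\begin{smallmatrix}1&1\\1&0\end{smallmatrix}\right)$
the possible factors are $1<\lambda\leq(1+\sqrt5)/2$. This excludes $\lambda_0$, so no compatible metric satisfies $\ddot\rho=\rho$ on close pairs. For
$\left(\begin{smallmatrix}A&I\\0&A\end{smallmatrix}\right)$
they are $1<\lambda<(1+\sqrt5)/2$.
\end{ejp}

\section{A change of time}\label{secTime}

From now on $\phi$ is a continuous flow without singular points on a compact metric space $(X,\dist)$. We assume that it is \emph{expansive} in the sense of Bowen and Walters \cite{BW}: for every $r>0$ there is $\delta>0$ such that, if $h\colon\R\to\R$ is continuous, $h(0)=0$ and $\dist(\phi_t(x),\phi_{h(t)}(y))<\delta$ for all $t$, then $y=\phi_s(x)$ with $|s|<r$. Singular points of expansive flows are isolated in $X$ \cite{BW}, so nothing is lost by excluding them.

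A continuous function $g\colon X\to(0,\infty)$ defines a \emph{time change} $\psi$ by $\psi_s(x)=\phi_t(x)$, where $s=\int_0^tg(\phi_u(x))\,du$. A time change is again expansive, and a time change of $\psi$ is one of $\phi$. The aim of this section is to find a time for which the delay between two orbits that follow each other is almost constant.

\subsection{Atlases}
A \emph{chart} is a continuous function $\theta$ on an open set with $\dot\theta=1$. An \emph{atlas} is a finite family of charts $\theta_p\colon U_p\to\R$ whose domains cover $X$. Atlases exist because every point lies in a flow box \cite{Wh}. For $x,y\in U_p$ put $\sigma_p(x,y)=\theta_p(y)-\theta_p(x)$.

For $T\geq0$ let $R_T=R_T(\epsilon)$ be the set of pairs $(x,y)$ for which there is a continuous $h\colon[-T,T]\to\R$ with $h(0)=0$ and $\dist(\phi_t(x),\phi_{h(t)}(y))\leq\epsilon$ for $|t|\leq T$.

\begin{df}
A non-increasing function $\mu\colon[0,\infty)\to(0,\infty)$ is a \emph{modulus} of the atlas if, for some $\epsilon>0$, and hence for all smaller ones,
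\[
|\sigma_p-\sigma_q|\leq\mu(T)\quad\text{on }R_T(\epsilon)\cap(U_p\cap U_q)^2
\]
for all $p,q,T$. The atlas is \emph{exponential} if it has a modulus $Ce^{-\beta T}$ with $\beta>0$.
\end{df}

Take a partition of unity $\chi_p$ with compact supports in the sets $U_p$. After averaging over short orbit segments, the derivatives $\dot\chi_p$ exist and are continuous. Let $\epsilon_0>0$ be less than the distance from the support of each $\chi_p$ to $X\setminus U_p$. For $\dist(x,y)<\epsilon_0$ define
\[
\sigma(x,y)=\sum_p\chi_p(x)\sigma_p(x,y),\qquad\omega(x,y)=\sum_p\dot\chi_p(x)\sigma_p(x,y).
\]
Both functions are continuous and vanish on the diagonal. The derivative of $\sigma$ along the flow is $1$ in the second variable and $\omega-1$ in the first. Since $\sum\chi_p=1$ and $\sum\dot\chi_p=0$, a modulus $\mu$ gives, for small $\epsilon$,
\begin{equation}\label{ecuMod}
|\sigma-\sigma_p|\leq\mu(T)\text{ on }R_T\cap U_p^2,\qquad|\omega|\leq C\mu(T)\text{ on }R_T.
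\end{equation}

\subsection{Orbits that follow each other}

\begin{lem}\label{lemSync}
The following holds for all small $\epsilon$. Let $h\colon[a,b]\to\R$ be continuous, and suppose that the pairs $P_t=(\phi_t(x),\phi_{h(t)}(y))$ are $\epsilon$-close. Put $\tilde h(t)=h(t)-\sigma(P_t)$. Then $|\sigma(P_t)|\leq1$ and $\tilde h'(t)=1-\omega(P_t)\in[0.9,1.1]$. Moreover, for every $\eta>0$ there is $m$, independent of $x,y,h,a,b$, such that
\[
\dist(\phi_t(x),\phi_{\tilde h(t)}(y))\leq\eta\quad\text{for }a+m\leq t\leq b-m.
\]
\end{lem}

\begin{proof}
Take $r\in(0,1)$ such that $\phi_s$ moves points less than $\epsilon_0/2$ for $|s|\leq r$. Let $\delta<\epsilon_0/2$ be given by expansivity. Take $\epsilon<\epsilon_0/2$ so small that $\epsilon$-close pairs satisfy $|\omega|\leq0.1$, $|\sigma|\leq r$ and $\dist(x,\phi_{-\sigma(x,y)}(y))\leq\delta/2$.

Near a given $t_0$ we have $\tilde h(t)=h(t_0)-\sigma(\phi_t(x),\phi_{h(t_0)}(y))$, which gives the derivative. The pairs $(\phi_t(x),\phi_{\tilde h(t)}(y))$ are $\delta/2$-close, and $\sigma$ vanishes on them. If $m$ did not exist, we could move the origin of time to the bad instants and apply the Arzel\`a--Ascoli theorem. We would obtain $x'\neq y'$, with $\sigma(x',y')=0$, whose orbits are $\delta/2$-close for all time after a reparametrization fixing $0$. Then $y'=\phi_s(x')$ with $|s|<r$, and $s=\sigma(x',y')=0$, a contradiction.
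\end{proof}

We fix such an $\epsilon$, small enough also for \eqref{ecuMod} when a modulus is given.

\begin{lem}\label{lemComp}
There are $\epsilon'\in(0,\epsilon)$ and $m>0$ such that, within any set of diameter at most $\epsilon'$ and for all $T\geq0$:
\begin{enumerate}
\item if $(x,y)\in R_{2T+m}$ then $(y,x)\in R_T$;
\item an $R_{T'}$-chain with three links has its ends in $R_T$, where $T'=\frac43T+m$;
\item if the atlas has an integrable modulus, (2) holds with $T'=T+m$.
\end{enumerate}
\end{lem}

\begin{proof}
Apply Lemma \ref{lemSync}, with $\eta=\epsilon/4$, to the three links of a chain $x_0,\dots,x_3$. We obtain functions $\tilde h_1,\tilde h_2,\tilde h_3$ with $|\tilde h_i(t)|\leq1.1|t|+1$. In case (3) we have $|\tilde h_i(t)|\leq|t|+C$, by \eqref{ecuMod} and because $P_t\in R_{T'-|t|}$. If $m$ is large, then in both cases $k=\tilde h_3\circ\tilde h_2\circ\tilde h_1$ is defined on $[-T,T]$, and each $\tilde h_i$ is evaluated only where the last assertion of Lemma \ref{lemSync} applies. Thus
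\[
\dist(\phi_t(x_0),\phi_{k(t)}(x_3))\leq3\epsilon/4\quad\text{for }|t|\leq T.
\]
Also $|k(0)|\leq4\max_i|\sigma(x_i,x_{i+1})|$. If $\epsilon'$ is small, $\phi_{k(0)}$ moves points at most $\epsilon/4$, and $k-k(0)$ shows that $(x_0,x_3)\in R_T$. For (1) argue in the same way with $k=\tilde h^{-1}$, using $|k(t)|\leq2|t|+2$ and $|k(0)|\leq2|\sigma(x,y)|$.
\end{proof}

\subsection{Exponential atlases}

\begin{thm}\label{teoAtlas}
The flow $\phi$ has a time change with an exponential atlas.
\end{thm}

\begin{proof}
We make one construction twice. From an arbitrary atlas it gives a time change with an atlas of modulus $C(1+T)^{-2}$. From an atlas with an integrable modulus it gives a time change with an exponential atlas. Put $T_0=0$. In the first case let $T_{k+1}=\frac43T_k+m$, and in the second let $T_{k+1}=T_k+m$.

Fix $z\in X$ and a closed ball $B$ around $z$ of diameter at most $\epsilon'$. By Lemma \ref{lemComp} the sets
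\[
W_k=\{(x,y)\in B\times B:(x,y),(y,x)\in R_{T_k}\}
\]
satisfy Lemma \ref{lemFrink} with $b=2$. Let $d_z$ be the resulting pseudo-metric on $B$. It is continuous, because each $W_k$ is a neighborhood of the diagonal. It vanishes on the pairs $(x,\phi_s(x))$ with $s$ small. By Lemma \ref{lemComp}(1), $d_z\leq2^{-k}$ on $R_{2T_k+m}\cap B^2$. Hence
\begin{equation}\label{ecuNu}
d_z\leq\nu(T)\quad\text{on }R_T\cap B^2,
\end{equation}
where $\nu(T)=C(1+T)^{-2}$ in the first case, since $(4/3)^2<2$, and $\nu(T)=Ce^{-\beta T}$ in the second.

By Lemma \ref{lemSync}, $d_z(z,y)=\sigma(z,y)=0$ implies $y=z$. So there is $r>0$ such that the compact set
\[
K_z=\{y\in B:d_z(z,y)\leq2r,\ |\sigma(z,y)|\leq2r\}
\]
is contained in $B_z:=\inte B$. Take a $C^1$ function $\Theta\colon\R\to[-1,1]$ with $\Theta'>0$ on $(-r,r)$ and $\Theta'=0$ elsewhere. On $B_z$ define
\[
w(y)=\max\{r-d_z(z,y),0\},\qquad G_z(y)=w(y)\,\Theta(\sigma(z,y)).
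\]
Since $\dot w=0$, the function $g_z=\dot G_z=w\,\Theta'(\sigma(z,\cdot))$ is continuous, non-negative, positive at $z$ and supported in $K_z$. Extend it by zero to $X$.

We claim that for sufficiently close $x,y\in B_z\setminus K_z$,
\begin{equation}\label{ecuG}
|G_z(x)-G_z(y)|\leq d_z(x,y).
\end{equation}
This is trivial if $w(x)=w(y)=0$. If, say, $w(x)>0$, then $|\sigma(z,x)|>2r$. By uniform continuity, $\Theta$ takes the same value at $\sigma(z,x)$ and $\sigma(z,y)$, and \eqref{ecuG} follows.

Choose a finite set $Z$ such that $g=\sum_{z\in Z}g_z$ is positive, and let $\psi$ be the time change defined by $g$. For $I\subset Z$ put
\[
U_I=\bigcap_{z\in I}B_z\setminus\bigcup_{z\in Z\setminus I}K_z,\qquad\theta_I=\sum_{z\in I}G_z.
\]
The open sets $U_I$ cover $X$, since $x\in U_I$ for $I=\{z:x\in B_z\}$. On $U_I$ the derivative of $\theta_I$ along $\phi$ is $g$. So the $\theta_I$ form an atlas for $\psi$.

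If $x,y\in U_I\cap U_J$ and $z$ belongs to exactly one of $I$ and $J$, then $x,y\in B_z\setminus K_z$. Moreover, the set $R_T$ of $\psi$ is contained in the set $R_{T/\max g}$ of $\phi$. By \eqref{ecuNu} and \eqref{ecuG} the new atlas has modulus $C\nu(T/\max g)$, as required.
\end{proof}

\section{Expansive flows}\label{secFlow}

In the next two subsections we assume that $\phi$ has an atlas with modulus $\mu(T)=Ce^{-\beta T}$, and we keep the notation of Section \ref{secTime}. Put $\Phi_t=\phi_t\times\phi_t$. Let $S_T\subset R_T$ be the set of pairs $P$ such that $\Phi_t(P)$ is $\epsilon$-close for $|t|\leq T$.

The derivative of $\sigma$ along $\Phi$ is $\omega$. If $\Phi_t(P)$ is $\epsilon$-close for $a\leq t\leq b$, integrating \eqref{ecuMod} gives
\begin{equation}\label{ecuDrift}
|\sigma(\Phi_t(P))-\sigma(\Phi_{t'}(P))|\leq Ce^{-\beta T}\quad\text{for }t,t'\in[a+T,b-T].
\end{equation}
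Combining this with Lemma \ref{lemSync} for $h(t)=t$, we find $m$ such that
\begin{equation}\label{ecuSy}
\dist(\phi_t(x),\phi_{t-\sigma(x,y)}(y))\leq\epsilon/4\quad\text{if }(x,y)\in S_{T+m},\ |t|\leq T.
\end{equation}
Enlarge $m$ so that, for $T=mk$ and $k\geq1$, both $\mu(T)$ and the bound in \eqref{ecuDrift} are at most $4^{-k-1}$.

\subsection{A Lipschitz structure}

\begin{prop}\label{propLip}
There is a compatible metric $d\leq1$ for which the charts are locally Lipschitz and, for all $x,y,t$ and all large $k$:
\begin{enumerate}
\item $d(\phi_t(x),\phi_t(y))\leq Ce^{C|t|}d(x,y)$;
\item $d(x,\phi_t(x))\leq C|t|^{1/2}$;
\item if $(x,y)\in S_{mk}$ and $\sigma(x,y)=0$, then $d(x,y)\leq2^{-k}$.
\end{enumerate}
\end{prop}

\begin{proof}
For $k\geq1$ consider the symmetric sets
\[
W_k=\{P\in S_{mk}:|\sigma_p(P)|\leq4^{-k}\text{ whenever }P\in U_p^2\}.
\]
On $W_k$ we have $|\sigma|\leq4^{-k}$. By \eqref{ecuMod},
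\begin{equation}\label{ecuW}
P\in S_{mk}\text{ and }|\sigma(P)|\leq3\cdot4^{-k-1}\quad\text{imply}\quad P\in W_k.
\end{equation}
In particular $W_k$ is a neighborhood of the diagonal. From \eqref{ecuDrift} and \eqref{ecuW} we get $\Phi_t(W_{k+1})\subset W_k$ for $|t|\leq m$.

By \eqref{ecuSy} there is $k_0$ such that, for $k\geq k_0$, the pairs of $W_{k+1}$ stay $\epsilon/3$-close for $|t|\leq mk$. So a $W_{k+1}$-chain $x_0,\dots,x_3$ has its ends in $S_{mk}$. Its four points lie in every $U_p$ with $\chi_p(x_0)>0$. As $\sigma_p$ is additive along the chain, $|\sigma(x_0,x_3)|\leq3\cdot4^{-k-1}$. By \eqref{ecuW}, $W_{k+1}^3\subset W_k$.

After a rescaling, Lemma \ref{lemFrink} gives a continuous pseudo-metric $d\leq2^{-k_0}$ with
\[
\{d<2^{-k}\}\subset W_k\subset\{d\leq2^{-k}\}\quad\text{for }k\geq k_0.
\]
By Lemma \ref{lemSync} it is a metric, and it is compatible because $X$ is compact. The inclusions show that the charts are locally Lipschitz and that $\phi_t$ is $4$-Lipschitz for $|t|\leq m$, which gives (1). Items (2) and (3) follow from \eqref{ecuW}, since $\sigma(x,\phi_t(x))=t$ for small $t$.
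\end{proof}

\subsection{Invariant cross sections}

\begin{df}
A \emph{clock} is a continuous function $\tau$ on an open symmetric neighborhood of the diagonal such that $\tau(y,x)=-\tau(x,y)$ and the derivative of $\tau$ along the flow in the second variable is $1$. For small $\eta>0$ we put
\[
H_\eta(x)=\{y\in X:\dist(x,y)<\eta,\ \tau(x,y)=0\}.
\]
\end{df}

A clock satisfies $\tau(\phi_t(x),\phi_s(y))=\tau(x,y)+s-t$ for small $s,t$. Therefore $H_\eta(x)$ is a local cross section through $x$. This field of sections is \emph{symmetric}: $y\in H_\eta(x)$ if and only if $x\in H_\eta(y)$. It is also \emph{invariant}: if $y\in H_\eta(x)$, then $\phi_t(y)\in H_\eta(\phi_t(x))$ for as long as the two points stay $\eta$-close.

\begin{prop}\label{propClock}
There is a clock that is H\"older with respect to $d$.
\end{prop}

\begin{proof}
The idea is to measure the delay between two orbits halfway between the times at which they separate.

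Take a $d$-Lipschitz partition of unity and average it along the flow. It remains Lipschitz by Proposition \ref{propLip}(1). Let $\sigma^*$ be the corresponding version of $\sigma$. For some $\delta\in(0,1)$ it is Lipschitz on $D=\{d\leq2\delta\}$ and satisfies \eqref{ecuDrift} for orbit segments of $\Phi$ in $D$. Define
\[
t^\pm(P)=\mp\log\ \sup_{t\geq0}\ e^{-t}\max\{d(\Phi_{\pm t}(P))-\delta,0\}.
\]
These are continuous functions with $-\infty\leq t^-<0<t^+\leq\infty$. Put $L=-\log\delta$ and
\[
O=\{P:d(P)<\delta,\ t^-(P)<-L,\ t^+(P)>L\}.
\]
This is an open neighborhood of the diagonal. If $P\in O$, then $\Phi_t(P)\in D$ for $t^-+L\leq t\leq t^+-L$. Also $t^\pm(\Phi_t(P))=t^\pm(P)-t$ for small $t$.

For $T\geq2L$ and $P\in O$ let $c_T(P)$ be the midpoint of $[t^-,t^+]\cap[-T,T]$, and put
\[
F_T(P)=\sigma^*(\Phi_{c_T(P)}(P)).
\]
We have $e^{-\min\{t^+,T\}}=\max\{e^{-t^+},e^{-T}\}$, and here the supremum defining $e^{-t^+}$ may be restricted to $t\leq T$. The same applies to $t^-$. So $c_T$ is Lipschitz with constant $Ce^{CT}$, and Proposition \ref{propLip} gives
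\[
|F_T(P)-F_T(Q)|\leq Ce^{CT}d(P,Q)^{1/2},
\]
where pairs are compared with the maximum metric.

Let $T'\geq T$. If $[t^-,t^+]\subset[-T,T]$, then $F_{T'}(P)=F_T(P)$. Otherwise $c_T(P)$ and $c_{T'}(P)$ both lie in $[t^-+T/2,t^+-T/2]$, and \eqref{ecuDrift} gives $|F_{T'}(P)-F_T(P)|\leq Ce^{-\beta T/2}$. Hence $F=\lim F_T$ exists and
\[
|F(P)-F(Q)|\leq Ce^{CT}d(P,Q)^{1/2}+Ce^{-\beta T/2}.
\]
Taking for $T$ a small multiple of $-\log d(P,Q)$, we see that $F$ is H\"older.

If $t^-$ and $t^+$ are finite, $F(P)$ is the value of $\sigma^*(\Phi_t(P))$ at their midpoint. If just one is infinite, it is the limit in that direction. If both are infinite, $\sigma^*(\Phi_t(P))$ is constant by \eqref{ecuDrift}. In all cases $F$ is locally constant along $\Phi$. Moreover, there is $r>0$ such that $(x,\phi_s(x))\in O$ and $F(x,\phi_s(x))=s$ for all $x$ and $|s|\leq r$.

Take a Lipschitz function $\Theta$ equal to $1/2$ on $[r/2,\infty)$ and to $-1/2$ on $(-\infty,-r/2]$. Near the diagonal define
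\[
\tau_0(x,y)=\int_{-r}^r\Theta\bigl(F(x,\phi_s(y))\bigr)\,ds.
\]
This function is H\"older and locally constant along $\Phi$. Close to the diagonal its derivative in the second variable is
\[
\Theta(F(x,\phi_r(y)))-\Theta(F(x,\phi_{-r}(y)))=1,
\]
so its derivative in the first variable is $-1$. Then $\tau(x,y)=\frac12(\tau_0(x,y)-\tau_0(y,x))$ is a H\"older clock.
\end{proof}

\subsection{Catenary metrics for expansive flows}

\begin{thm}\label{teoFlow}
Let $\phi$ be an expansive flow without singular points on a compact metric space $X$. There are a time change $\psi$, a clock for $\psi$, a compatible metric $\rho$ on $X$ and $\eta>0$ such that
\[
\frac{d^2}{dt^2}\Big|_{t=0}\rho(\psi_t(y),\psi_t(z))=\rho(y,z)
\]
for all $x\in X$ and all $y,z\in H_\eta(x)$.
\end{thm}

Since the sections are invariant, the restrictions $D_x=\rho|H_\eta(x)\times H_\eta(x)$ form a sectional metric with $\ddot D_x=D_x$, as in \cite{Ar15}. Here $D_x(y,z)$ does not depend on $x$.

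\begin{proof}
By Theorem \ref{teoAtlas} we may assume that $\phi$ has an exponential atlas. Take $d$ and $\tau$ from Propositions \ref{propLip} and \ref{propClock}, and let $\alpha\in(0,1]$ be a H\"older exponent of $\tau$.

Let $\eta$ be small and take distinct $y,z\in H_\eta(x)$. Suppose that $(y,z)\in S_{m(k+1)}$ with $k$ large. Put $s=\sigma(y,z)$ and $z'=\phi_{-s}(z)$. Then $\sigma(y,z')=0$, and $(y,z')\in S_{mk}$ by \eqref{ecuSy}. So $d(y,z')\leq2^{-k}$. Since $\tau(x,y)=\tau(x,z)=0$,
\[
|s|=|\tau(x,z')-\tau(x,y)|\leq C2^{-\alpha k}.
\]
Proposition \ref{propLip}(2) now gives $d(y,z)\leq C2^{-\alpha k/2}$. Thus there is $\gamma>0$ such that
\[
d(y,z)\leq Ce^{-\gamma T}\quad\text{whenever }(y,z)\in S_T.
\]

In particular there is a largest such $T$. For $t=T$ or $t=-T$ we have $\dist(\phi_t(y),\phi_t(z))=\epsilon$, and so $d(\phi_t(y),\phi_t(z))\geq c$ for a constant $c>0$. Fix $\kappa\in(0,\gamma)$. As $\eta\to0$, the time $T$ tends to infinity uniformly. So, for $\eta$ small,
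\[
d(\phi_t(y),\phi_t(z))\geq c>Ce^{(\kappa-\gamma)T}\geq e^{\kappa|t|}d(y,z).
\]
By Proposition \ref{propEnv}, the envelope $\rho$ of $d$ with factor $e^\kappa$ satisfies $\ddot\rho=\kappa^2\rho$ at $(y,z)$. Take $\psi_t=\phi_{t/\kappa}$ and the clock $\kappa\tau$.
\end{proof}

\begin{ejp}[The time change is needed]\label{ejTime}
The map $n\mapsto n+1$ is an expansive homeomorphism of the one-point compactification of $\Z$. Its suspension $\phi$ under the continuous roof function $1+1/(1+|n|)$ is an expansive flow \cite{BW}. It consists of an orbit of period $1$ and a second orbit that spirals to it. Take $x$ on the first orbit and $y$ on the second. If $h$ is continuous and $\phi_{h(t)}(y)$ is forward asymptotic to $\phi_t(x)$, then $h(t)-t\to\infty$, because the harmonic series diverges.

Suppose that $\phi$ had a symmetric field of cross sections $H$, invariant or not, and a compatible metric $\rho$ whose restrictions satisfy $\ddot D_x=\kappa^2D_x$ for some $\kappa>0$. Choose $y\in H(x)$ far along the second orbit, and $h$ continuous with $h(0)=0$ and $\phi_{h(t)}(y)\in H(\phi_t(x))$ for $t\geq0$. Since $\rho$ is bounded, the equation with base point $x$ gives
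\[
\rho(\phi_t(x),\phi_{h(t)}(y))=e^{-\kappa t}\rho(x,y).
\]
By symmetry we may also use $y$ as base point, and the same distance equals $e^{-\kappa h(t)}\rho(x,y)$. Hence $h(t)=t$, a contradiction.
\end{ejp}

\end{document}
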